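\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{The density of Parry powers of a Salem number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a Salem number of degree $d$. We prove that $\beta^m$ is a Parry number for a set of $m$ of lower density at least $\exp(-(\kappa+o(1))d/\log^2d)$, where $\kappa=18.68\ldots$ is given by the first zero of the Airy function. The previous bound was $(3d)^{-d}$. The exponent, including its constant, is optimal for expansions whose complementary factor has at most $d/\log^4 d$ roots other than roots of unity.
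\end{abstract}
\maketitle

For $\beta>1$, R\'enyi's map $x\mapsto\beta x-\lfloor\beta x\rfloor$ attaches to each $x\in[0,1)$ its greedy digit sequence $d_\beta(x)$. Parry \cite{Parry} showed that the sequences which occur are determined by the expansion of one, $d_\beta(1)=\lim_{x\uparrow1}d_\beta(x)=c_1c_2\ldots$. If this word is eventually periodic, then $\beta$ is a \emph{Parry number}. The word is called $(q,p)$-periodic when its least preperiod is $q$ and its least period is $p$.

A \emph{Salem number} is an algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disc, at least one of them on the boundary. Schmidt \cite{Schmidt} conjectured that all Salem numbers are Parry numbers. Boyd proved this in degree $4$ \cite{Boyd4}, but his probabilistic model \cite{Boyd6} predicts exceptions from degree $8$ on. Akiyama and Hichri \cite{AH} proved that, for a Salem number $\beta$ of any degree $d$, the set of $m$ such that $d_{\beta^m}(1)$ is $(1,p)$-periodic for some $p$ has lower density at least $(3d)^{-d}$. For $d=6$ they obtained more than $1/2$. Hare and Hichri \cite{HH} used their theorem to characterize Pisot and Salem numbers among Perron numbers. We know of no later improvement of the density.

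We show that the density decays more slowly than any exponential in $d$. Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and put
$$\kappa=\frac{4\pi^2a^3}{27}=18.68\ldots.$$
In both theorems, $o(1)$ depends only on $d$ and tends to $0$ as $d\to\infty$.

\begin{thm}\label{main}
Let $\beta$ be a Salem number of degree $d$. The set of $m\ge1$ such that $d_{\beta^m}(1)$ is $(1,d-1)$-periodic has lower natural density at least
$$\exp\left(-(\kappa+o(1))\frac{d}{\log^2d}\right).$$
For every $d$, this lower density is also at least $3^{-d}$.
\end{thm}

If $\gamma$ is a Salem number with minimal polynomial $P_\gamma$ and $d_\gamma(1)=c_1c_2\ldots$ is $(q,p)$-periodic, then
\begin{equation}\label{cofactor}
(1-z^p)\Big(1-\sum_{t\ge1}c_tz^t\Big)=P_\gamma(z)R(z)
\end{equation}
with $R\in\Z[z]$, $R(0)=1$ and $\deg R\le q+p-d$. Up to reversal, $R$ is the \emph{complementary factor} of the expansion. In Theorem \ref{main} we have $R=1$. Hence the next result shows that the exponent in Theorem \ref{main} is exact, and that it stays the same for a much larger class of expansions, with no bound on $q$ or $p$.

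\begin{thm}\label{main2}
Let $\beta$ be a Salem number of degree $d$. Consider the $m\ge 1$ such that $\beta^m$ is a Parry number whose complementary factor has at most $d/\log^4d$ roots, counted with multiplicity, that are not roots of unity. Their upper natural density is at most
$$\exp\left(-(\kappa-o(1))\frac{d}{\log^2d}\right).$$
\end{thm}

We cannot remove the condition on the complementary factor. Doing so would disprove Schmidt's conjecture; see \S\ref{Rot}.

\section{Preliminary}

Throughout, $d=2n+2$ and $N=2n$. For $\theta\in[0,\pi]^n$ put
$$Q_\theta(z)=\prod_{j=1}^n(1-2z\cos\theta_j+z^2)=\sum_{k=0}^Ng_kz^k,$$
and let $\mu$ be the uniform probability measure on $[0,\pi]^n$. If $e^{\pm i\theta_j}$ are the non-real conjugates of $\beta$, then $\gamma=\beta^m$ is a Salem number with
$$P_\gamma(z)=(1-\gamma z)(1-z/\gamma)Q_{\theta^{(m)}}(z),\qquad \cos\theta_j^{(m)}=\cos m\theta_j.$$
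The sequence $\theta^{(m)}$ is equidistributed for $\mu$, because $1,\theta_1/\pi,\dots,\theta_n/\pi$ are linearly independent over $\mathbb Q$ (see \cite[\S1]{AH}). So it visits an open set with lower density at least the measure of the set, and a closed set with upper density at most its measure. The tails $x_t=\sum_{j\ge1}c_{t+j}\gamma^{-j}\in(0,1]$ of $d_\gamma(1)$ satisfy $x_0=1$ and
\begin{equation}\label{tails}
1-\sum_{t\ge1}c_tz^t=(1-\gamma z)\sum_{t\ge0}x_tz^t.
\end{equation}

We shall evaluate polynomials slightly inside the unit circle, at
$$z(x)=\exp(2\pi i(x+i)/N)\qquad(x\in\R).$$
Note that $|z(x)|^N=e^{-2\pi}$. For a list $w$ of $L$ points of $[0,L]$, put $\Delta_w(t)=\#\{j:w_j\le t\}-t$ on $[0,L]$ and $\Delta_w=0$ elsewhere. When $L=N$, integration by parts gives
\begin{equation}\label{parts}
\sum_{j=1}^N\log\big(1-z(x)e^{-2\pi iw_j/N}\big)=\frac\pi N\int_0^N\Delta_w(t)\Big(\cot\frac{\pi(x+i-t)}N+i\Big)dt,
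\end{equation}
since $\log(1-z(x))$ has mean zero. For $L\ge2$ we put
$$\K_L(u)=\re\frac\pi L\cot\frac{\pi(u+i)}L=\re\sum_{\nu\in\Z}\frac1{u+i+\nu L}=\frac{2\pi}L\sum_{k\ge1}e^{-2\pi k/L}\sin\frac{2\pi ku}L,$$
with symmetric summation in $\nu$. Thus convolution with $\K_L$ on $\R/L\Z$ sends a function to $\pi$ times a Poisson average of its conjugate function. For $|u|\le L/2$,
\begin{equation}\label{kernel}
\K_L(u)=O\big((1+|u|)^{-1}\big),\qquad \K_L'(u)=O\big((1+u^2)^{-1}\big).
\end{equation}

We use three results from probability.

\smallskip
(P1) Let $Y$ be a Brownian bridge on $[0,1]$ minus its mean value. We have
$$Y(t)=\sum_{k\ge1}\frac{\xi_k\cos2\pi kt+\xi_k'\sin2\pi kt}{\sqrt2\,\pi k}$$
with independent standard Gaussian coefficients. So the law of $Y$ is invariant under rotations of $\R/\Z$ and under passing to the conjugate function. The maximum of $Y$ has the law of the Brownian excursion area, and by results of Darling and Louchard (see \cite[(18), (94)]{Janson}),
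$$\log\PP(\max Y\le u)\sim-\frac{2a^3}{27u^2}\qquad(u\downarrow0).$$

(P2) Let $\ell\ge2$. Let $\Pi$ be the counting function of $\ell$ independent uniform points of $[0,\ell]$, respectively a Poisson process of rate one. Then $\Pi$ can be coupled with a Brownian bridge $W$ of duration $\ell$, respectively a Brownian motion $W$, so that
$$\PP\Big(\sup_{0\le t\le\ell}|\Pi(t)-t-W(t)|>C\log\ell+y\Big)\le Ce^{-cy}\qquad(y>0),$$
with absolute constants $C,c>0$. This is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}; see also \cite[Ch.~7, \S5]{EK}.

\smallskip
(P3) If a real function $X$ of $N$ independent variables changes by at most $b$ when one variable is changed, then $\PP(|X-\EE X|>t)\le2\exp(-2t^2/(Nb^2))$ \cite{McD}.

\section{Our strategy}

We start from the criterion of Akiyama and Hichri \cite[Lemma 3]{AH}, whose proof we recall in the form needed here. Put
$$\Omega_n=\{\theta\in[0,\pi]^n:\ 0<g_k<1\text{ for }0<k<N\}.$$

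\begin{lem}\label{crit}
The lower density in Theorem \ref{main} is at least $\mu(\Omega_n)$.
\end{lem}

\begin{proof}
Suppose that $\theta^{(m)}\in\Omega_n$ and $\gamma=\beta^m>1/\min_kg_k$. Define $x_t$ by
$$\sum_{t\ge0}x_tz^t=(1-z/\gamma)\,Q_{\theta^{(m)}}(z)/(1-z^{N+1}).$$
Then $x_0=1$, and $(x_t)_{t\ge1}$ lies in $(0,1)$ and has period $d-1$. Multiplying by $1-\gamma z$ shows that $\gamma x_{t-1}-x_t\in\Z$. Hence $(x_t)$ is the orbit of $1$, and the preperiod is $1$. No period is shorter than $d-1$, by (\ref{cofactor}). Now apply equidistribution to the open set $\Omega_n\cap\{\min_k g_k>\eta\}$ and let $\eta\to0$.
\end{proof}

Here is an outline of the estimate for $\mu(\Omega_n)$. For random $\theta$, the function $\log|Q_\theta(z(x))|$ has mean zero and resembles $\pi$ times a Brownian motion; see \cite{TW} for a limit theorem of this type. Bounded coefficients force it to stay essentially below $h=\frac12\log n$. In view of (P1), this should have probability about $\exp(-\kappa n/(2h^2))$, and $\kappa n/(2h^2)\sim\kappa d/\log^2d$. Conversely, below this height there is room for square root cancellation, which can make all the inner coefficients tend to zero. We obtain that cancellation by placing the roots in independent groups. To make the coefficients positive, we then move a small proportion of the roots by means of the next lemma.

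Put $J=\lfloor n/\log^5n\rfloor$, $\phi_j=(2j-1)\pi/N$ and
$$\Psi(z)=1+\frac12\sum_{j=1}^J\frac1{2j-1}\cdot\frac{z\sin\phi_j}{1-2z\cos\phi_j+z^2}.$$
We write $X\preceq X'$ when $|X|=O(X'\log^Cn)$ for some constant $C$.

\begin{lem}\label{ref}
For large $n$ the following hold.
\begin{enumerate}
\item $\Psi=\prod_{j=1}^J(1-2z\cos\phi_j'+z^2)/(1-2z\cos\phi_j+z^2)$ with $\phi'_j\in(0,\pi)$.
\item $H:=(1+z^N)\Psi$ equals $1+z^N+\sum_{0<k<N}H_kz^k$ with $J/N\le H_k\le\pi/4$.
\item $\int_0^n|\Psi(z(x))|\,dx\preceq n$. On $[2J,n]$ we have $\Psi(z(x))\preceq1$ and $\frac d{dx}\Psi(z(x))\preceq1/n$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $y=z+1/z$ we have $\Psi=1+\sum_jr_j/(y-2\cos\phi_j)$ with $0<r_j\le\pi/(2N)$. This function has a zero between any two consecutive poles and another in $(0,2\cos\phi_J)$, which gives (1).

We have $z\sin\phi/(1-2z\cos\phi+z^2)=\sum_{k\ge0}z^k\sin k\phi$ and $\sin(k+N)\phi_j=-\sin k\phi_j$. So $H$ has the stated form, with $H_k=\frac12\Phi(k\pi/N)$ and
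$$\Phi(t)=\sum_{j=1}^J\frac{\sin(2j-1)t}{2j-1}=\int_0^t\frac{\sin2Ju}{2\sin u}\,du=\Phi(\pi-t).$$
On $[0,\pi/2]$ the arches of the integrand alternate in sign and decrease in area. Hence
$$\min\{\Phi(\pi/N),\Phi(\pi/J)\}\le2H_k\le\Phi(\pi/(2J))\le\pi/2.$$
As $\Phi(\pi/N)\sim\pi J/N$ and $\Phi(\pi/J)\to\int_0^{2\pi}\frac{\sin u}{2u}du>0$, we get (2).

At $z=z(x)$, the last fraction in the definition of $\Psi$ equals
$$\frac1{2i}\left(\frac1{1-z(x+j-\frac12)}-\frac1{1-z(x-j+\frac12)}\right).$$
Since $|1-z(u)|\ge c(1+\dist(u,N\Z))/N$, this gives (3).
\end{proof}

\section{Proof of Theorem \ref{main}}

The bound $3^{-d}$ is proved in the Appendix. Here we fix $\eps\in(0,1/2)$, let $n\to\infty$, and put
$$h=(\tfrac12-\eps)\log n,\qquad \ell=\lfloor h^{5/2}\rfloor.$$
As is usual for small deviations \cite{Mog}, we first work on a short block. We often use the following consequence of the mean value inequality. If $D$ is supported on an interval $I$ and $\int D=0$, then
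\begin{equation}\label{decay}
\left|\int\frac{D(t)\,dt}{x+i-t}\right|\le\frac{|I|^2\|D\|_\infty}{1+\dist(x,I)^2}.
\end{equation}

For $w\in[0,\ell]^\ell$, let $\overline\Delta_w$ be the mean of $\Delta_w$ on $[0,\ell]$. Put $D_w=\Delta_w-\overline\Delta_w$ on $[0,\ell]$ and $D_w=0$ elsewhere, so that $|D_w|\le\ell$. Put
$$U_w(x)=\re\int\frac{D_w(t)\,dt}{x+i-t}.$$

\begin{lem}\label{block}
There is a Borel set $E\subset[0,\ell]^\ell$ of volume $\rho\ell^\ell$, where
$$\rho\ge\exp\big(-(\kappa/2+o(1))\ell/h^2\big),$$
such that all $w,w'\in E$ satisfy:
\begin{enumerate}
\item $\sum_{\nu\in\Z}U_w(x-\nu\ell)\le h+h^{4/5}$ for every $x$;
\item $|\overline\Delta_w|\le1$;
\item $|U_w(x)-U_{w'}(x)|\le\ell^{-2}$ for every $x\notin(0,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w$ uniformly at random. The sum in (1) is the convolution $\K_\ell*D_w$ on $\R/\ell\Z$. By (P2), we have $D_w(t)=\sqrt\ell\,Y(t/\ell)+O(h^{3/4})$ outside an event of probability $O(\exp(-ch^{3/4}))$. In that case (\ref{kernel}) gives
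$$\K_\ell*D_w\le\pi\sqrt\ell\max\widetilde Y+O(h^{3/4}\log h),$$
where $\widetilde Y$ is the conjugate function of $Y$. By (P1), the first term is at most $h$ with probability $\exp(-(\kappa/2+o(1))\ell/h^2)$. Since $\ell/h^2\sim h^{1/2}$, the exceptional event is negligible. It remains to impose (2) and (3) while losing only a factor $\exp(o(h^{1/2}))$.

Rotating $w$ by $-\tau$ modulo $\ell$ preserves both volume and (1), and it turns $\overline\Delta_w$ into $-D_w(\tau)$. On $\R/\ell\Z$ the function $D_w$ has mean zero, jumps upwards by at least $1$, and has slope $-1$ between its jumps. So $|D_w(\tau)|\le1$ on a set of $\tau$ of measure at least $1$. By Fubini's theorem, imposing (2) loses at most a factor $\ell$.

Divide $[0,\ell]$ into $O(\log\ell)$ intervals $I$ with $|I|\le\max\{1,\dist(I,\{0,\ell\})\}$, and let $t_I$ be their midpoints. For $x\notin(0,\ell)$ we have $|x+i-t_I|\ge\max\{1,|I|\}$ and
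$$U_w(x)=\re\sum_I\sum_{j\ge0}\frac{|I|^j}{(x+i-t_I)^{j+1}}M_{I,j},\qquad M_{I,j}=\int_ID_w(t)\Big(\frac{t-t_I}{|I|}\Big)^jdt.$$
Here $|M_{I,j}|\le2^{-j}\ell^2$, and the factor in front of $M_{I,j}$ has modulus at most $1$. Classify the $w$ by the integers $\lfloor\ell^3M_{I,j}\rfloor$ with $j\le10\log\ell$. There are $\exp(O(\log^3\ell))$ classes, and (3) holds within each. Among the $w$ satisfying (1) and (2), take the class of largest volume.
\end{proof}

Condition (3) says that different members of $E$ have almost the same effect outside their block. We can therefore concatenate them as though the result were periodic. Put $L=\ell^6+2\ell^4$ and divide $[0,L]$ into blocks $[\nu\ell,(\nu+1)\ell]$. Call the $\ell^5$ middle blocks \emph{free}; there are $\ell^3$ other blocks on each side. Let $w^0=(\frac12,\frac32,\dots,L-\frac12)$.

\begin{lem}\label{piece}
Place a translate of an arbitrary member of $E$ in each free block. These points can be completed, in a Borel way, to a list $w$ of $L$ points of $[0,L]$ such that $\int(\Delta_w-\Delta_{w^0})=0$ and the function
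$$F_w(x)=\int\frac{\Delta_w(t)-\Delta_{w^0}(t)}{x+i-t}\,dt$$
satisfies
$$\re F_w(x)\le(h+h^{4/5})1_{[0,L)}(x)+O(\log h),\qquad F_w(x)=O\Big(\frac{L^2}{1+\dist(x,[0,L])^2}\Big).$$
\end{lem}

\begin{proof}
Fix $v^*\in E$. Let $v_\nu\in E$ be the given member when block $\nu$ is free, and put $v_\nu=v^*$ for all other $\nu\in\Z$. Put $\chi_\nu=\max\{0,1-j/\ell^3\}$, where $j$ is the distance from $\nu$ to the set of free indices.

The function $t+\chi_\nu\Delta_{v^*}(t)$ is nondecreasing on $[0,\ell]$. In a non-free block $\nu$ of $[0,L]$, place $\ell$ points at the translates of the positions where this function first reaches $\frac12,\frac32,\dots,\ell-\frac12$. For the resulting list,
$$\Delta_w(t)-\Delta_{w^0}(t)=\sum_\nu\chi_\nu D_{v_\nu}(t-\nu\ell)+\eta(t),$$
with $\|\eta\|_\infty\le2$ by Lemma \ref{block}(2). By moving three points of the first block to the right, or three points of the last block to the left, we arrange that $\int\eta=0$ and $\|\eta\|_\infty\le5$. The second estimate now follows by applying (\ref{decay}) to each term.

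The contribution of $\eta$ to $F_w$ is $O(\log L)=O(\log h)$. For $x\in[b\ell,(b+1)\ell)$ with $b\in\Z$, the rest of $\re F_w(x)$ is
$$\chi_b\sum_\nu U_{v_b}(x-\nu\ell)+\chi_b\sum_{\nu\ne b}(U_{v_\nu}-U_{v_b})(x-\nu\ell)+\sum_{\nu\ne b}(\chi_\nu-\chi_b)U_{v_\nu}(x-\nu\ell).$$
The first term is at most $\chi_b(h+h^{4/5})$. Put $u_j=\ell^3/(1+(j-1)^2\ell^2)$. By (\ref{decay}) and Lemma \ref{block}(3), the other two terms are bounded by
$$2\sum_{j\ge1}\min\{\ell^{-2},2u_j\}+2\sum_{j\ge1}\min\{1,j\ell^{-3}\}u_j=O(1).$$
Since $\chi_b=0$ for $x\notin[0,L)$, the lemma follows.
\end{proof}

Call such a list $w$ a \emph{piece}. Its mirror image $L-w$ obeys the same estimates, because $F_{L-w}(x)=\overline{F_w(L-x)}$, and we also allow it as a piece. An \emph{arrangement} is a family of pieces $w$, translated by integers $s$ onto non-overlapping arcs $[s,s+L]$ of $\R/N\Z$. Adding the midpoint of every uncovered unit cell, we get $N$ points $w_j$ and a polynomial
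$$P(z)=\prod_{j=1}^N(1-ze^{-2\pi iw_j/N})=\sum_{k=0}^Np_kz^k.$$
The empty arrangement gives $1+z^N$. Each piece has the same sum as $w^0$, so $p_0=p_N=1$ for every arrangement. By (\ref{parts}),
$$P(z(x))=(1+z(x)^N)\exp\sum F_w(x-s),$$
where the sum is over the pieces of the arrangement lifted periodically to $\R$. Only $O(1)$ of them are within distance $L$ of $x$, and the others contribute $O(1)$ in total. So Lemma \ref{piece} gives, for large $n$,
$$|P(z(x))|\le A:=n^{(1-\eps)/2}.$$
Since $|e^u-e^v|\le|u-v|\max\{|e^u|,|e^v|\}$, the polynomials $P$, $P^*$ of any two arrangements satisfy
\begin{equation}\label{compare}
|P(z(x))-P^*(z(x))|\le A\sum|F_w(x-s)|,
\end{equation}
where now the sum is over the lifted pieces that belong to only one of the two.

\begin{lem}\label{flat}
For large $n$ there are non-overlapping arcs $[s,s+L]$, $s\in\Z/N\Z$, which leave at most $4N/L$ unit cells uncovered and have the following property. If their free blocks are filled independently and uniformly from $E$, then with probability at least $1/3$,
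\begin{equation}\label{small}
|p_k|\le n^{-\eps/4}\qquad(0<k<N).
\end{equation}
\end{lem}

\begin{proof}
Mark each $s\in\Z/N\Z$ with probability $L^{-2}$, and attach to it a uniform element of $E^{\ell^5}$, making all choices independently. Start an arc at $s$ if, for some $0\le j<L^2$, the site $s-jL$ is marked and the sites $s-jL+1,\dots,s+L-1$ are not. Fill this arc with the piece determined by the element attached to $s$.

The arcs do not overlap. A cell $[t,t+1]$ is covered unless there is no mark in $(t-L^3,t]$ or there is a mark in $(t,t+L)$. This exception has probability at most $e^{-L}+1/L\le2/L$. By Markov's inequality, with probability at least $1/2$ there are at most $4N/L$ uncovered cells.

The random polynomials $P(z)$ and $P(e^{2\pi i/N}z)$ have the same law. Hence $\EE p_k=0$ for $0<k<N$. Changing the data at one site removes and inserts $O(L^2)$ pieces. We have $\int_\R|F_w|=O(L^3)$, $L\preceq1$ and
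$$p_k=\frac1N\int_0^NP(z(x))z(x)^{-k}dx.$$
So by (\ref{compare}) the change in $p_k$ is $\preceq A/N$. Applying (P3) to the real and imaginary parts, we see that (\ref{small}) fails with probability at most $4N\exp(-n^{\eps/2-o(1)})=o(1)$. It remains to fix a suitable set of marks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an arrangement as in Lemma \ref{flat} which satisfies (\ref{small}). We first turn $P$ into a real polynomial. Keep only the pieces contained in $I=[4J,n]$ and add their images under $x\mapsto-x$. Let $P_1$ be the polynomial of this symmetric arrangement. It vanishes at $e^{\pm i\phi_j}$ for $j\le J$. By Lemma \ref{ref}(1),
$$P_1\Psi=Q_\theta\quad\text{for some }\theta\in[0,\pi]^n.$$

Put $V=P-1-z^N$ and $V_1=P_1-1-z^N$. The $k$-th coefficient of $Q_\theta-H=V_1\Psi$ is
\begin{equation}\label{coef}
g_k-H_k=\frac1n\re\int_0^nV_1(z)\Psi(z)z^{-k}dx,\qquad z=z(x).
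\end{equation}
Let $\delta(x)=\dist(x,\{4J,n\})$. Use (\ref{compare}) to compare $P_1$ with $P$ when $x\in I$, and with $1+z^N$ when $0\le x<4J$. In both cases all the pieces involved are at distance at least $\delta(x)-L$ from $x$. Hence
$$V_1(z(x))-1_I(x)V(z(x))\preceq\frac A{1+\delta(x)}\qquad(0\le x\le n).$$
Treating $[0,2J]$ and $[2J,n]$ separately with Lemma \ref{ref}(3), we see that replacing $V_1$ by $1_IV$ changes (\ref{coef}) by $\preceq A/n$. The same lemma and an integration by parts give
$$\frac1n\int_I\Psi(z)z^{j-k}dx\preceq\frac1{1+|j-k|}\qquad(0<j,k<N).$$
Together with (\ref{small}), this yields $g_k-H_k\preceq n^{-\eps/4}$, which is $o(J/N)$. By Lemma \ref{ref}(2), $\theta\in\Omega_n$.

This conclusion survives if each coordinate $w_j=n\theta_j/\pi$ is moved by at most $n^{-2}$. Indeed, let $\|\cdot\|$ denote the largest modulus of a coefficient. If $|\zeta|=1$ and $1-\zeta z$ divides a polynomial $Q$ of degree $N$, then $\|Q/(1-\zeta z)\|\le N\|Q\|$. So moving one root changes the coefficients by at most $2\pi n^{-2}\|Q\|$, and moving all $N$ roots changes them by $O(1/n)$.

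Finally we estimate the volume, in the coordinates $w\in[0,n]^n$. Let $B\le n/\ell$ be the number of free blocks in the pieces contained in $I$. Besides the points chosen in these blocks, there are
$$r=n-B\ell\le4J+2L+4N/L+2n/\ell^2=O(n/\log^5n)$$
points, which are Borel functions of the chosen ones. Let each of them vary over an interval of length $n^{-2}$. By Lemma \ref{flat} and Fubini's theorem, we obtain a set of labelled configurations in $\Omega_n$ of volume at least $\frac13(\rho\ell^\ell)^Bn^{-2r}$.

For almost every point of $[0,n]^n$, at most $n^r(\ell!)^B$ permutations of its coordinates lie in this set: once the $r$ additional points are specified, position determines the block of every other point. Since $\Omega_n$ is invariant under permutations,
$$\mu(\Omega_n)\ge\frac{n!}{n^n}\cdot\frac{(\rho\ell^\ell)^B}{3n^{3r}(\ell!)^B}\ge\frac13\Big(\frac\rho{e\sqrt\ell}\Big)^B(en^3)^{-r}\ge\exp\Big(-\Big(\frac\kappa2+o(1)\Big)\frac n{h^2}\Big).$$
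Here we used $n!\ge(n/e)^n$ and $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$. As $\eps$ is arbitrary, Lemma \ref{crit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Write $y_\pm=\max\{\pm y,0\}$. We need a version of (P1) which tolerates an error in $L^1$ and an arbitrary shift.

\begin{lem}\label{gauss}
For every $\eps>0$ there are $\delta,u_0>0$ such that, for $0<u<u_0$ and every $f\in L^1[0,1]$ with $\int f\ge0$,
$$\PP\Big(\int_0^1(Y+f-u)_+\le\delta u\Big)\le\exp\Big(-\Big(\frac{2a^3}{27}-\eps\Big)u^{-2}\Big).$$
\end{lem}

\begin{proof}
We may assume that $\int f=0$. The condition on $Y+f$ is convex and invariant under rotations of $\R/\Z$. Gaussian measures are log-concave \cite{Borell}, so the probability is a log-concave and rotation invariant function of $f$. It therefore does not decrease when $f$ is replaced by the average of its rotations by multiples of $1/j$. These averages tend to $0$ in $L^1$ as $j\to\infty$. So it suffices to bound $p=\PP(\int(Y-u)_+\le2\delta u)$.

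Let $Z$ be a Brownian bridge of duration $\tau=u^{-2}$, with mean value $\overline Z$. By scaling, $p$ is the probability that $\int_0^\tau(1+Z-\overline Z)_-\le2\delta\tau$. Put $\lambda=4a^3/27$ and $V(y)=\lambda y+\Lambda y_-$ with $\Lambda>\lambda$. On our event,
$$\int_0^\tau V(y+Z(t))\,dt\le(\lambda+\lambda\delta+2\Lambda\delta)\tau\qquad\text{for }1\le y+\overline Z\le1+\delta.$$
Let $\mathcal H=-\frac12\frac{d^2}{dy^2}+V$ on $\R$, with least eigenvalue $E_\Lambda$. The Feynman--Kac formula \cite{Simon} gives, for $\tau\ge1$,
\begin{align*}
\delta p\,e^{-(\lambda+\lambda\delta+2\Lambda\delta)\tau}&\le\int_\R\EE\exp\Big(-\int_0^\tau V(y+Z(t))\,dt\Big)dy\\
&=\sqrt{2\pi\tau}\,\operatorname{Tr}e^{-\tau\mathcal H}=O_\Lambda(\sqrt\tau\,e^{-\tau E_\Lambda}).
\end{align*}

The least Dirichlet eigenvalue of $-\frac12\frac{d^2}{dy^2}+\lambda y$ on $(0,\infty)$ is $\frac a2(2\lambda)^{2/3}=6a^3/27$, with eigenfunction $\mathrm{Ai}((2\lambda)^{1/3}y-a)$. As $\Lambda\to\infty$, $E_\Lambda$ increases to this value. Indeed, the normalized ground states have bounded energy, so a subsequence converges in $L^2$ and weakly in $H^1$. The limit vanishes on $(-\infty,0]$, and its energy is at most $\lim E_\Lambda$. Thus $E_\Lambda-\lambda\to2a^3/27$. Choose $\Lambda$ large, then $\delta$ small, then $u_0$ small.
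\end{proof}

From now on $h=\frac12\log n$. For $f\in L^1[0,n]$ define the closed set
$$\Xi(f)=\Big\{\theta\in[0,\pi]^n:\ \int_0^n\big(\log|Q_\theta(z(x))|+f(x)-h\big)_+dx\le2n\Big\}.$$

\begin{prop}\label{upper}
Uniformly over all $f$ with $\int f\ge0$,
$$\mu(\Xi(f))\le\exp\big(-(\kappa-o(1))d/\log^2d\big).$$
\end{prop}

\begin{proof}
For functions on $[0,n]$ put
$$TD(x)=\int_0^nD(t)\big(\K_N(x-t)-\K_N(x+t)\big)dt.$$
The operator $T$ sends $\sin(k\pi t/n)$ to $-\pi e^{-k\pi/n}\cos(k\pi x/n)$. So its norm on $L^2$ is at most $\pi$, and $TD$ has mean zero. Put $b=\lfloor n/h^{5/2}\rfloor$, and in this proof let $\ell=n/b$. By (\ref{kernel}), $\|\K_N(\cdot+v)-\K_N\|_1=O(\log\ell)$ for $|v|\le\ell$. Hence
\begin{equation}\label{atom}
\|TD\|_1=O(\|D\|_1\log\ell)
\end{equation}
whenever $D$ has integral zero and is supported on an interval of length $\ell$.

Let $\Pi$ be a Poisson process of rate one, and let $\Delta(t)=\Pi(t)-t$. The event $\Pi(n)=n$ has probability at least $1/(e\sqrt n)$. Conditionally on it, (\ref{parts}) shows that $T\Delta$ has the law of $\log|Q_\theta(z(\cdot))|$ under $\mu$. So it suffices to bound the probability of
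\begin{equation}\label{event}
\int_0^n(T\Delta+f-h)_+\le2n.
\end{equation}

Apply (P2) independently to the increments of $\Pi$ on the $b$ consecutive intervals of length $\ell$. We obtain a Brownian motion $W$ on $[0,n]$ and independent maximal errors $e_1,\dots,e_b$ with $\EE\exp(ce_j/2)\le\ell^{O(1)}$. Therefore $\sum e_j\le bh^{3/4}$, except with probability at most $\exp(-c'nh^{-7/4})$, which is negligible. Assume this inequality.

Let $\sigma$ be the step function whose value $\sigma_j$ on the $j$-th interval is the integer nearest to the mean of $\Delta-W$ there. With $\sigma_0=e_0=0$, we have $|\sigma_j-\sigma_{j-1}|\le e_j+2e_{j-1}+1$. Hence $\sum|\sigma_j-\sigma_{j-1}|\le bh$, and $\sigma$ belongs to a fixed list of at most $(Ch)^b=\exp(o(n/h^2))$ functions. On the $j$-th interval, $\Delta-W-\sigma$ is a constant of modulus at most $1/2$ plus a function of mean zero bounded by $2e_j$. Using the $L^2$ bound for the constants and (\ref{atom}) for the rest, we get
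$$\|T(\Delta-W-\sigma)\|_1=O(nh^{3/4}\log h).$$

Next expand $W$, and define $X$, by
$$W(t)=\frac{\xi_0t}{\sqrt n}+\sum_{k\ge1}\xi_k\frac{\sqrt{2n}}{k\pi}\sin\frac{k\pi t}n,\qquad X(x)=-\pi\sum_{k\ge1}\xi_k\frac{\sqrt{2n}}{k\pi}\cos\frac{k\pi x}n,$$
where the $\xi_k$ are independent standard Gaussians. Let $X_0$ be the image under $T$ of the linear term of $W$. Then
$$\|TW-X_0-X\|_2^2=\pi^2\sum_{k\ge1}\lambda_k\xi_k^2,\qquad 0\le\lambda_k\le\min\{1,n^2/(k\pi)^2\}.$$
As $\sum\lambda_k\le n$, we have $\EE\exp(\frac14\sum\lambda_k\xi_k^2)\le e^{n/2}$. So $\|TW-X_0-X\|_1=O(n)$, except with probability $e^{-n}$.

The process $X/\pi$ is a Brownian motion minus its mean value. Hence $X(x)=\pi\sqrt n\,Y(x/n)+X_1(x)$, where $X_1$ is a random linear function of mean zero and $Y$, as in (P1), is independent of $(X_0,X_1)$. Outside the two exceptional events, (\ref{event}) thus implies that
$$\frac1n\int_0^n\big(\pi\sqrt n\,Y(x/n)+(f+T\sigma+X_0+X_1)(x)-h\big)_+dx=o(h)$$
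for some $\sigma$ in the list. For each such $\sigma$, condition on $(X_0,X_1)$ and apply Lemma \ref{gauss} with $u=h/(\pi\sqrt n)$. Summing over $\sigma$ gives the bound $\exp(-(\kappa/2-o(1))n/h^2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Infinitely many complementary factors are allowed, but we show that they lead to few functions $f$. Counting integer polynomials through approximate power sums goes back to Dubickas and Konyagin \cite{DK}.

Let $d$ be large, let $\gamma=\beta^m\ge2$ be as in the theorem, and put $Q=Q_{\theta^{(m)}}$. Write $R=R_0R_1$ in $\Z[z]$, where $R_0(0)=R_1(0)=1$, $\deg R_0\le d/\log^4d$, and all roots of $R_1$ are roots of unity. Then $S=R_1/(1-z^p)\in1+z\Z[[z]]$ has no zero in the unit disc. By (\ref{cofactor}) and (\ref{tails}),
$$G:=QR_0S=(1-z/\gamma)^{-1}\sum_{t\ge0}x_tz^t.$$
So $G(0)=1$ and the coefficients of $G$ lie in $[0,2]$. On the circle of radius $\varrho=\exp(-N^{-2})$ we have $|G|\le4N^2$.

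\smallskip
\emph{The choices of $R_0$.} Write $R_0=\prod_j(1-\alpha_jz)$. Jensen's formula for $G$ gives $\prod\max\{1,|\alpha_j|\}\le4N^2\varrho^{-d}\le5d^2$. Record, for each $\alpha_j$, the square containing it in a grid of mesh $d^{-6}$. There are $\exp(O(d/\log^3d))$ possible records.

The record determines $R_0$. Indeed, suppose that $R_0^*$ has the same record. Choose $t\in[1-1/d,1]$ with $|1-t|\alpha_j||\ge1/(8d^2)$ for all $j$. On $|z|=t$ we then have $|R_0^*-R_0|=O(d^{-3})|R_0|$, so the geometric mean of $|R_0^*-R_0|$ there is $O(1/d)$. For a nonzero integer polynomial of degree at most $d$, this mean is at least $t^d\ge1/4$. Hence $R_0^*=R_0$.

\smallskip
\emph{The choices of $S$.} Fix $R_0$ and write $\log S=\sum_{k\ge1}u_kz^k$. Put $\psi(t)=\log|G(\varrho e^{it})|$, and let $s_k$ be the $k$-th power sum of the roots of $Q$. Taking Fourier coefficients of $\log|S|=\log|G|-\log|Q|-\log|R_0|$ on $|z|=\varrho$, we get
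$$u_k=2\varrho^{-k}\widehat\psi(k)+s_k/k+v_k,$$
where $v_k=O(d\varrho^{-k})$ depends only on $R_0$. The mean of $\psi$ is nonnegative, so the mean of $|\psi|$ is at most $2\log(4N^2)$.

We now use Maurey's sampling argument \cite{Pisier}. Put $\eta=N^{-1/3}/10$. For a real measure of total variation at most $1$ on the circle, the Fourier coefficients have the form $\EE[\omega e^{-ikt}]$ for a random pair $(\omega,t)$ with $\omega\in\{0,\pm1\}$. By (P3) and a union bound, some sample of $O(\eta^{-2}\log N)$ pairs reproduces all those with $1\le k\le N^2$ to within $\eta/2$. Round the sampled angles to multiples of $\eta/(2N^2)$. It follows that the vector of these coefficients lies within $\eta$, in the maximum norm, of one of $\exp(O(N^{2/3}\log^2N))$ fixed vectors.

After normalization, apply this to $\psi$ and to the counting measure of the roots of $Q$. For $k\le N^2$, it determines $2\varrho^{-k}\widehat\psi(k)$ to within $o(1)$. For $N^{2/3}\le k\le N^2$, it determines $s_k/k$ to within $1/10$. For $k<N^{2/3}$, simply round $s_k/k\in[-N,N]$ to a multiple of $1/10$. Thus $(u_k)_{k\le N^2}$ lies within $1/4$ of one of $\exp(O(N^{2/3}\log^2N))$ vectors. On the other hand, if two series in $1+z\Z[[z]]$ first differ at $z^k$, then their logarithms differ there by a nonzero integer. So the same bound holds for the number of possible vectors $(u_k)_{k\le N^2}$.

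\smallskip
\emph{Conclusion.} The function
$$f(x)=\log|R_0(z(x))|+\re\sum_{k\le N^2}u_kz(x)^k$$
belongs to a list of $\exp(O(d/\log^3d))$ functions which depends only on $d$. It is even, and $\int_0^nf\ge0$ by Jensen's formula. Since $u_k=O(d\varrho^{-k})$, we have
$$\log|Q(z(x))|+f(x)=\log|G(z(x))|+o(1)$$
uniformly in $x$. By Parseval's identity, the mean of $|G(z(x))|^2$ is at most $4/(1-e^{-4\pi/N})\le N$. As $(\log y-h)_+\le y^2/N$, we conclude that $\theta^{(m)}\in\Xi(f)$. The theorem follows from Proposition \ref{upper} and equidistribution.
\end{proof}

\section{Discretized rotation in high dimension}\label{Rot}

To treat degree six, Akiyama and Hichri \cite{AH} add up the measures of \emph{period cells}. These are the sets of $\theta$ on which $Q_\theta R$ has all its coefficients in $(0,1]$, for a fixed $R\in\Z[z]$ with $R(0)=1$. They correspond to periodic orbits of the origin under a discretized rotation. The cell of $R=1$ is $\Omega_n$, up to a null set.

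By the last step above, the cell of any $R$ lies in $\Xi(\log|R(z(\cdot))|)$. So Proposition \ref{upper} shows that no family of $\exp(o(d/\log^2d))$ cells, whatever their periods, can improve the constant $\kappa$. Together with Theorem \ref{main2} and Boyd's model, this suggests the following.

\begin{conj}
For a Salem number $\beta$ of degree $d$, the set of all $m$ such that $\beta^m$ is a Parry number has upper density $\exp(-(\kappa+o(1))d/\log^2d)$.
\end{conj}

Theorem \ref{main} is the lower half of this statement. The upper half remains open, and it would give Salem numbers that are not Parry numbers. Our arguments also leave open the conjecture of \cite{AH} that the density is $1$ in degree six.

\section*{Appendix}

We prove that $\mu(\Omega_n)\ge3^{-d}$ for all $n\ge1$. By Lemma \ref{crit}, this gives the last assertion of Theorem \ref{main}.

For $y\in\R^n$, let $Q$ be the self-reciprocal polynomial of degree $N$ with $g_0=1$ and $g_k=\frac12+y_k$ for $1\le k\le n$. For $1\le j\le n$,
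$$Q(e^{\pi ij/n})=\tfrac32+L_j(y),\qquad L_j(y)=(-1)^jy_n+2\sum_{k=1}^{n-1}y_k\cos(\pi jk/n).$$
Suppose that all $|y_k|<1/2$ and all $|L_j(y)|<3/2$. Then $e^{-int}Q(e^{it})$ alternates in sign at $t=\pi j/n$, $0\le j\le n$. As in the interlacing argument of \cite{AH}, it follows that $Q=Q_\theta$ with $\theta\in\Omega_n$.

Vaaler's theorem \cite{Vaaler} says that every central section of a cube of side one has volume at least $1$. The columns of the linear map $y\mapsto(y,L_1(y)/3,\dots,L_n(y)/3)$ have squared length at most $1+2n/9$. By Hadamard's inequality, our set of $y$ therefore has volume at least $(1+2n/9)^{-n/2}$.

The map $\theta\mapsto(g_1,\dots,g_n)$ is $n!$-to-one almost everywhere. Its Jacobian has modulus
$$\mathcal J=\prod_j2\sin\theta_j\prod_{i<j}|2\cos\theta_i-2\cos\theta_j|.$$
The number $\mathcal J^8$ is the modulus of the product of the discriminants of $(z-1)Q_\theta$ and $(z+1)Q_\theta$. Each of these has modulus at most $(2n+1)^{2n+1}$, again by Hadamard's inequality. Using $n!\ge\sqrt{2\pi n}\,(n/e)^n$, we obtain
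$$\mu(\Omega_n)\ge\frac{n!}{\pi^n(2n+1)^{(2n+1)/4}(1+2n/9)^{n/2}}\ge e^{-5/2}\Big(\frac3{2\pi e}\Big)^n\ge9^{-n-1}=3^{-d}.$$

\end{document}
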